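\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\IP}{\mathbf{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}

\begin{document}
\title[Projecting vector fields]
{Projecting vector fields by means of\\ the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a vector field of degree $m$ on $\IP^n$ leave invariant a reduced
subscheme $V$ of an arithmetically Cohen--Macaulay scheme $W$ of
dimension $s$, degree $e$ and regularity $r$. Under mild hypotheses,
Esteves proved that a general projection of $V$ to $\IP^{s+1}$ is
invariant under a non-zero vector field of degree $m+e-r$. This note
gives a short proof, valid in every characteristic. The coordinate ring
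of $W$, modulo that of its projection, has $e-r$ generators over a
Noether normalization, and it suffices to apply the Cayley--Hamilton
theorem to this module. In characteristic zero, the proof also removes
Esteves's hypothesis on the tangent spaces of $W$.
\end{abstract}
\maketitle

\section{Introduction}

We work in the projective space $\IP^n$, $n\geq2$, over an algebraically
closed field $k$ of characteristic $p\geq0$. A problem going back to
Poincar\'e is to bound the degrees of the equations of a subscheme
invariant under a non-zero vector field, given the degree $m$ of the
field.

For complex hypersurfaces with mild singularities there are good answers.
D.~Cerveau and A.~Lins Neto \cite{CL} obtained the bound $m+2$ for nodal
plane curves. M.~Brunella and L.G.~Mendes \cite{BM} proved that an
invariant normal-crossings hypersurface of $\IP^n_{\mathbf C}$ has degree
at most $m+n$. In higher codimension, E.~Esteves proved the next two
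theorems; they are Theorems 1$^*$ and 18 of \cite{Es}.

\begin{theorem}\label{nc}
Let $V\subset\IP^n_{\mathbf C}$ be reduced and arithmetically
Cohen--Macaulay, with dimension $s$ and regularity $r$. Suppose its
general projection to $\IP^{s+1}$ has at worst normal crossings. If $V$
is invariant under a vector field of degree $m$ whose singular locus
contains no component of $V$, then $r\leq m+s+1$.
\end{theorem}

\begin{theorem}\label{curves}
Let $W\subset\IP^n$ be an arithmetically Cohen--Macaulay curve of degree
$e$ and regularity $r$, with embedding dimension at most $2$ outside a
finite set. Let $C\subseteq W$ be a reduced, at worst nodal curve of
degree $d$, invariant under a vector field of degree $m$ with finitely
many singular points on $C$. Then $d\leq m+e-r+2$, and the inequality is
strict if $C$ is irreducible and $p\nmid d$.
\end{theorem}

Both come from the main theorem of \cite{Es}, Theorem 17, which is the
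subject of this note. It concerns a reduced invariant subscheme $V$ of an
arithmetically Cohen--Macaulay scheme $W$ of dimension $s$, degree $e$
and regularity $r$. It says that the general projection of $V$ to
$\IP^{s+1}$ is invariant under a non-zero vector field of degree $m+e-r$.
We state it in full, and prove it, as Theorem~\ref{main}.

Later work took other routes to the applications. Esteves and S.~Kleiman
\cite{EK}, and J.~Cruz and Esteves \cite{CE}, bound the regularity
through the cohomology of sheaves of differentials. Closest to the
projection theorem itself is a result of M.~Chardin, S.H.~Hassanzadeh,
C.~Polini, A.~Simis and B.~Ulrich \cite{CHPSU}. They compare the
derivations of a Gorenstein graded domain with those of a finite
birational extension, which covers the case where $V=W$ is integral. The
number $e-r$ appears there as a difference of initial degrees of
canonical modules.

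From \cite{Es} we keep the plan of multiplying the vector field by a form
$B$ of degree $e-r$ in the conductor of the projection, as well as the
short last step that carries out this plan. The difficulty lies in finding
$B$. In \cite{Es} one shows that $W$, which may be non-reduced, projects
birationally, and that its image is defined by an $e\times e$
determinant. One takes a minor for $B$, places it in the conductor by
expanding auxiliary determinants, and then shows that it is non-zero.

We use instead the following observation. In a general Artinian reduction
of the coordinate ring of $W$, which has length $e$, the powers of a
general linear form $t$ span a subspace of dimension $r$. So the quotient
of the coordinate ring of $W$ by that of its projection has $e-r$
generators over a Noether normalization. We take for $B$ the
characteristic polynomial of $t$ on this quotient. It is in the conductor
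by the Cayley--Hamilton theorem, and it is non-zero because it is monic.
No duality, cohomology or equation of the image is needed.

If $p=0$ or $p\geq r$, the observation is immediate, and the hypothesis
made in \cite{Es} on the tangent spaces of $W$ can be dropped. In the
remaining characteristics we use that hypothesis, and the observation
follows from Lagrange interpolation on a linear section of $W$.

In characteristic zero the observation is familiar from the theory of
reduction numbers; see \cite{HT}. That conductors of maps onto
hypersurfaces are Fitting ideals is also known; see \cite{MP} and
\cite{KLU}. I have not seen the two ideas combined as they are here. The
proof of Theorem~\ref{main} uses only textbook commutative algebra.

\section{Vector fields}

\begin{subsct}\label{fields}\emph{Vector fields and derivations.}
Let $S$ be the homogeneous coordinate ring of $\IP^n$, and $S_j$ the
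space of forms of degree $j$. A \emph{vector field of degree $m$} is a
map $X\colon\Omega^1_{\IP^n}\to\Ocal_{\IP^n}(m-1)$. By the Euler
sequence, $X$ is induced by a $k$-derivation $D$ of $S$ with
$D(S_1)\subseteq S_m$. The \emph{singular locus} of $X$ is the common
zero set of the forms
\[
aDb-bDa,\qquad a,b\in S_1,
\]
and $X=0$ exactly when all these forms are zero. A closed subscheme with
saturated homogeneous ideal $I$ is \emph{invariant} under $X$ if
$D(I)\subseteq I$; equivalently, $X$ restricts to a vector field on it.
\end{subsct}

\section{Regularity and central projections}

\begin{subsct}\label{reg}\emph{Regularity.}
Throughout this section, $W\subset\IP^n$ is a closed subscheme of
dimension $s$, with $0\leq s\leq n-2$, and $J$ is its saturated ideal. We
suppose that $W$ is \emph{arithmetically Cohen--Macaulay}, that is,
$R:=S/J$ is Cohen--Macaulay. Let $e$ be the degree of $W$ and $r$ its
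Castelnuovo--Mumford regularity. Thus $J$ has regularity $r$, and $R$ has
regularity $r-1$.

Call $t_0,\dots,t_s\in S_1$ \emph{parameters} if they have no common zero
on $W$. They then form a regular sequence on $R$. So the Hilbert series of
\[
\Lambda:=R/(t_0,\dots,t_s)R
\]
is $(1-z)^{s+1}$ times that of $R$, whichever parameters are chosen, and
its value at $z=1$ is $e$. Furthermore, $\Lambda$ has the same regularity
as $R$, and the regularity of a module of finite length is its top
degree; see \cite{Ei}, Prop.~20.20 and Ex.~20.18. In short,
\begin{equation}\label{artin}
\dim_k\Lambda=e,\qquad \Lambda_{r-1}\neq0,\qquad \Lambda_r=0.
\end{equation}

Let $\wt W$ be the closed set of points $P\in W$ with
$\dim T_{W,P}\geq s+2$. The empty set has dimension $-1$.
\end{subsct}

\begin{proposition}\label{power}
Suppose that $p=0$, or $p\geq r$, or $\dim\wt W<s$. For general
$t_0,\dots,t_s,t\in S_1$, the forms $t_0,\dots,t_s$ are parameters and
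$t^{r-1}\neq0$ in $\Lambda$.
\end{proposition}

\begin{proof}
We may assume $r\geq2$. Parameters form a dense open subset of
$S_1^{s+1}$, on which the subspace
$t_0R_{r-2}+\dots+t_sR_{r-2}$ of $R_{r-1}$ has constant dimension. That
$t^{r-1}$ lie outside this subspace is thus an open condition, and it is
enough to find one example.

If $p=0$ or $p\geq r$, the $(r-1)$-th powers of linear forms span
$S_{r-1}$. As $\Lambda_{r-1}\neq0$, we are done.

Suppose now that $\dim\wt W<s$. General forms $t_1,\dots,t_s$ cut out on
$W$ a finite scheme $\Gamma$, of length $e$, whose tangent spaces have
dimension at most $1$. Indeed, the tuples $(P,t_1,\dots,t_s)$ with
$P\in W$ and all $t_i(P)=0$ form a vector bundle over $W$, whose total
space has the dimension of $S_1^s$. Those with $\dim T_{\Gamma,P}\geq2$
form a proper closed subset of each fiber over $W-\wt W$. So they form a
set of smaller dimension, which cannot dominate $S_1^s$.

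Choose $t\in S_1$ with no zero on $\Gamma$. For general $x\in S_1$, the
function $u:=x/t$ separates the points and tangent vectors of $\Gamma$,
so $H^0(\Ocal_\Gamma)$ has basis $1,u,\dots,u^{e-1}$. Take distinct
$c_1,\dots,c_e\in k$ that are not values of $u$. The functions
$1/(u-c_i)$ form a basis as well: multiplied by the unit
$\prod_j(u-c_j)$, they become the Lagrange polynomials, up to scalars.

On the other hand, the functions $G/t^{r-2}$ with $G\in S_{r-2}$ form a
space of dimension at most
\[
\dim_k\bigl(R/(t_1,\dots,t_s)R\bigr)_{r-2}
=\sum_{j\leq r-2}\dim_k\Lambda_j<e.
\]
So some $1/(u-c_i)$ is not among them. Put $t_0:=x-c_it$, which has no
zero on $\Gamma$. If $t^{r-1}$ were zero in $\Lambda$, then
$t^{r-1}=t_0G$ on $\Gamma$ for some $G\in S_{r-2}$. This would give
$1/(u-c_i)=G/t^{r-2}$, a contradiction.
\end{proof}

\begin{subsct}\label{proj}\emph{Central projections.}
Let $t_0,\dots,t_s,t\in S_1$ be linearly independent, with
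$t_0,\dots,t_s$ parameters. Their common zeros form a linear space $L$ of
dimension $n-s-2$ disjoint from $W$. Put
\[
A:=k[t_0,\dots,t_s]\quad\text{and}\quad \ol S:=A[t].
\]
If $V\subseteq W$ has saturated ideal $I$, its \emph{projection from
$L$} is the subscheme of $\IP^{s+1}=\operatorname{Proj}\ol S$ defined by
$I\cap\ol S$.
\end{subsct}

\begin{proposition}\label{CH}
In the setting of \ref{proj}, suppose $t^{r-1}\neq0$ in $\Lambda$. Then
there is a non-zero form $B\in\ol S$ of degree $e-r$ such that
\begin{equation}\label{cond}
BS\subseteq\ol S+J.
\end{equation}
\end{proposition}

\begin{proof}
Consider the graded $\ol S$-module $Q:=S/(\ol S+J)$. By \eqref{artin},
\[
Q/(t_0,\dots,t_s)Q=\Lambda/(k+kt+\dots+kt^{r-1}).
\]
The $r$ powers of $t$ are non-zero and have distinct degrees, so this
space has dimension $e-r$. By the graded Nakayama lemma, $Q$ is generated
over $A$ by homogeneous elements $M_1,\dots,M_{e-r}$. Write
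$tM_i=\sum_j a_{ij}M_j$, with $a_{ij}\in A$ homogeneous of degree
$1+\deg M_i-\deg M_j$, and put
\[
B:=\det(t\delta_{ij}-a_{ij}),
\]
with $B:=1$ if $e=r$. Then $B$ is homogeneous of degree $e-r$ and monic
in $t$. By the Cayley--Hamilton theorem, $BQ=0$, which is \eqref{cond}.
\end{proof}

\section{The main theorem}

Under the hypothesis $\dim\wt W<s$, the next statement is Theorem 17 of
\cite{Es}, where the dimension $n-s-2$ of the center is denoted $\ell$.

\begin{theorem}\label{main}
Let $W\subset\IP^n$ be arithmetically Cohen--Macaulay, with degree $e$,
regularity $r$ and dimension $s$, where $0\leq s\leq n-2$. Suppose that
$p=0$, or $p\geq r$, or the set
\[
\wt W=\{P\in W\mid \dim T_{W,P}\geq s+2\}
\]
has dimension less than $s$. Let $V$ be a reduced closed subscheme of
$W$, invariant under a vector field $X$ of degree $m$ on $\IP^n$ whose
singular locus contains no irreducible component of $V$. Then the
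projection of $V$ from a general linear space of dimension $n-s-2$ is
invariant under a non-zero vector field of degree $m+e-r$ on $\IP^{s+1}$.
\end{theorem}

\begin{proof}
Let $I\supseteq J$ be the ideal of $V$, and $D$ a derivation inducing
$X$. Take general linear forms $t_0,\dots,t_s$ and $t=t_{s+1}$; they cut
out a general center. By Propositions \ref{power} and \ref{CH}, there is
a non-zero form $B\in\ol S$ of degree $e-r$ satisfying \eqref{cond}.

If $B\in I$, the derivation $Bt_0^m\,\partial/\partial t_1$ maps $\ol S$
into $I\cap\ol S$, and it induces the required non-zero vector field.

Suppose $B\notin I$. By \eqref{cond}, there are forms
$\ol G_0,\dots,\ol G_{s+1}\in\ol S$ of degree $m+e-r$ with
$\ol G_i\equiv B\,Dt_i\pmod I$. Put
$\ol D:=\sum\ol G_i\,\partial/\partial t_i$. By the chain rule,
\[
\ol DF\equiv B\,DF\pmod I\qquad\text{for all }F\in\ol S,
\]
so $\ol D$ preserves $I\cap\ol S$. Furthermore,
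\begin{equation}\label{minor}
t_0\ol G_1-t_1\ol G_0\equiv B\xi\pmod I,
\qquad\text{where }\xi:=t_0Dt_1-t_1Dt_0.
\end{equation}
Each component of $V$ has a point that is non-singular for $X$. As $t_0$
and $t_1$ are general, $\xi$ vanishes identically on no component of $V$.
Since $V$ is reduced and $B\notin I$, we get $B\xi\notin I$. So the
vector field induced by $\ol D$ is non-zero.
\end{proof}

For completeness we deduce the two theorems of the Introduction. The
first deduction is that of \cite{Es}. For the second, \cite{Es} quotes a
bound for plane curves whose proof for $p>0$ is postponed there, so we
argue directly, along the lines of \cite{CL}.

\begin{proof}(Theorem \ref{nc})
If $V$ is a hypersurface, $r$ is its degree, and the assertion is the
bound of \cite{BM} stated in the Introduction. Otherwise, apply
Theorem~\ref{main} with $W=V$. The general projection of $V$ has the same
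degree $e$ as $V$, so that bound gives $e\leq(m+e-r)+(s+1)$.
\end{proof}

\begin{proof}(Theorem \ref{curves})
If $n\geq3$, keep the notation of the proof of Theorem~\ref{main}, with
$V=C$ and $s=1$. If $n=2$, then $e=r$, and we take $\ol S=S$, $B=1$ and
$\ol D=D$. A general center meets no tangent line to a branch of $C$, and
projects $C$ birationally onto a plane curve $\ol C$. So $\ol C$ has a
reduced equation $F$ of degree $d$, and its formal branches are smooth,
being the isomorphic images of those of $C$.

If $B\in I$, then $F$ divides $B$, and $d\leq e-r$. Suppose $B\notin I$,
and form the cross product
$v:=(t_0,t_1,t_2)\times(\ol G_0,\ol G_1,\ol G_2)$. By \eqref{minor}, it
does not vanish identically on $\ol C$. Along $\ol C$, both factors are
orthogonal to the gradient $\nabla F$. Hence $v=h\nabla F$ on the
normalization of $\ol C$, for a non-zero rational section $h$ of the
pullback of $\Ocal(m+e-r+2-d)$.

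We claim $h$ has no poles. Let $\gamma$ be a branch of $\ol C$ at a point
$P$. Permute the $t_i$ so that $P$ lies in the chart $t_0=1$ and $\gamma$
has an equation $y=f(x)$, where $x:=t_1-t_1(P)$ and $y:=t_2-t_2(P)$.
Write $F=(y-f(x))H$ in $k[[x,y]]$. Then $h=B\xi/H$ on $\gamma$, by
\eqref{minor}. Now, every $k$-derivation of $k[[a,b]]/(ab)$ takes values
in the maximal ideal, so $\xi$ vanishes at the nodes of $C$. Thus, on the
completion of $C$ along the fiber over $P$, there is a function $g$ equal
to $\xi$ on $\gamma$ and to zero on all the other branches. By
\eqref{cond}, the product $Bg$ comes from an element of $k[[x,y]]$. That
element vanishes on every branch of $H=0$, so it is divisible by $H$.
Hence $h$ is regular on $\gamma$.

It follows that $m+e-r+2-d\geq0$. If equality holds and $C$ is
irreducible, $h$ is a non-zero constant. The entries of $v-h\nabla F$
then have degree $d-1$ and are divisible by $F$, so they are zero. Taking
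the scalar product with $(t_0,t_1,t_2)$ and using Euler's formula, we get
$d\cdot hF=0$. Thus $p\mid d$.
\end{proof}

\begin{remark}
For $0<p<r$, Proposition~\ref{power} does need a hypothesis on $W$. Let
$J=(x^p,y^p)$, where $x$ and $y$ are independent linear forms. Then
$r=2p-1$, and $\Lambda\cong k[x,y]/(x^p,y^p)$ for every choice of
parameters. So $t^p=0$, and hence $t^{r-1}=0$, in $\Lambda$ for every
linear form $t$.
\end{remark}

\end{document}
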